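\documentclass[pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{High-overtone quasispectrum of a scalar particle in the Kiselev--de Sitter black hole background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the highly damped quasispectrum of a scalar particle of arbitrary mass and angular momentum around a black hole with a positive cosmological constant and an anisotropic fluid. The truncated series recently proposed for this problem are shown not to exist for physical angular momenta. We replace the truncation by an exact monodromy condition and solve it at large frequency with proven error bounds. The fluid drives a sharp transition. Below a critical value of its parameter, all but finitely many frequencies of each multipole form two explicit sequences, whose real part grows linearly with the overtone number and whose offset depends on the particle mass. Above that value the real part stays bounded and the mass drops out. Without the fluid we obtain the Schwarzschild--de Sitter spectrum. There the known condition of Cardoso, Nat\'ario and Schiappa is proved for the massless and conformally coupled fields, while every other mass follows the new sequences. We also discuss the Hawking radiation and the Kiselev and Schwarzschild limits.
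\end{abstract}

\maketitle

\section{Introduction}

A black hole responds to a perturbation at a discrete set of complex frequencies, which depend on the hole and on the matter around it. A simple model of such an environment is the solution of Kiselev \cite{kiselev}, whose source is an anisotropic fluid with some features of quintessence \cite{visser}. Its lowest scalar frequencies have been computed in the WKB approximation \cite{chen}.

Recently, de Oliveira and Schmidt \cite{source} added a cosmological constant and studied a particle of mass $m_0$. From a termination condition on a power series they obtained an evenly spaced quasispectrum. Its real part does not depend on the overtone number and is present only for $m_0^2>3\Lambda/4$. They noted that a second termination condition leads to complex angular momenta, so the spectrum for $l=0,1,2,\ldots$ remained undetermined. Their background is called anti-de Sitter, but it has $\Lambda>0$ and a cosmological horizon, and we call it Kiselev--de Sitter.

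High overtones are usually studied by monodromy matching \cite{motl}. For the Schwarzschild black hole their real part tends to a constant which is independent of $m_0$ \cite{kz}. For massless fields on Schwarzschild--de Sitter, Cardoso, Nat\'ario and Schiappa \cite{cns} derived a transcendental condition whose roots have bounded real part. Real parts that grow linearly are known when the exterior has a reflecting boundary, either at anti-de Sitter infinity \cite{cns,ads} or at the wall of a cavity \cite{gmv,saha}. They are tied to null geodesics that bounce off the singularity, and Ref.~\cite{gmv} also discusses bounces off de Sitter infinity. The rigorous asymptotic descriptions known to us concern other regimes, namely large $l$ in a strip or a small sector below the real axis \cite{rigorous}, and small black holes \cite{hintz}.

In this work we locate all but finitely many frequencies of each multipole, for every mass and every nondegenerate background of Ref.~\cite{source}, with no wall. The main result is Eq.~(\ref{main}), together with the complementary Eq.~(\ref{strip}). It shows that the point $r=\infty$, although hidden behind the cosmological horizon, controls the high overtones unless the fluid is strong enough. To our knowledge Eq.~(\ref{main}) is new even for Schwarzschild--de Sitter, and so is the transition between the two regimes.

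The paper is organized as follows. Section II introduces the background, the radial equation and the complex tortoise coordinate. Section III derives the exact quantization condition, the quasispectrum, the radiation and the limiting cases. Section IV contains the conclusions.

\section{Scalar particle in the Kiselev--de Sitter spacetime}

We consider the metric $ds^2=h\,dt^2-h^{-1}dr^2-r^2d\Omega^2$, with
\begin{equation}
h(r)=1-\frac{2M}{r}-\alpha r-br^2=-\frac{b(r-r_h)(r-r_1)(r-r_2)}{r},
\end{equation}
where $M>0$, $b=\Lambda/3>0$, $\alpha\ge0$ and $r_2<0<r_h<r_1$. The event horizon is $r_h$ and the cosmological horizon is $r_1$. The numbers $\kappa_h=h'(r_h)/2$, $\kappa_1=-h'(r_1)/2$ and $\kappa_2=h'(r_2)/2$ are positive. The residues of $1/h$ add up to zero, so $1/\kappa_1=1/\kappa_h+1/\kappa_2$. We define
\begin{equation}
\beta_\pm=\frac{\pi}{\kappa_1}\pm\frac{\pi}{\kappa_h},\qquad
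\nu=\sqrt{\frac94-\frac{m_0^2}{b}},
\end{equation}
so that $0<\beta_-=\pi/\kappa_2<\beta_+$, and $\nu$ is imaginary or lies in $[0,3/2]$.

With $\Psi=R(r)Y_l^m e^{-i\omega t}$, the Klein--Gordon equation becomes
\begin{equation}\label{radial}
(r^2hR')'+\left[\frac{\omega^2r^2}{h}-l(l+1)-m_0^2r^2\right]R=0 .
\end{equation}
In terms of $\psi=rR$ and $dz=dr/h$, with $z$ real on $(r_h,r_1)$, it reads
\begin{equation}\label{schr}
\frac{d^2\psi}{dz^2}+(\omega^2-V)\psi=0,\qquad
V=h\left[\frac{l(l+1)}{r^2}+\frac{h'}{r}+m_0^2\right].
\end{equation}
The singular points are $r_2,0,r_h,r_1$ and $\infty$. We write $W(\psi_1,\psi_2)=\psi_1\partial_z\psi_2-\psi_2\partial_z\psi_1$.

We will need the tortoise coordinate measured from the singularity, $s=\int_0^r dr/h$. It is a Schwarz--Christoffel integral, which maps the upper half $r$-plane conformally onto the slit strip
\begin{equation}\label{slit}
\Sigma=\left\{-\frac{\pi}{2\kappa_h}<\im s<\frac{\beta_-}{2}\right\}\setminus(-\infty,0].
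\end{equation}
Indeed, $(r_2,0)$ and $(0,r_h)$ go to the upper and lower sides of the slit, and $(r_h,r_1)$ goes to the lower edge. The point $r=\infty$ goes to
\begin{equation}\label{xi}
X=\xi+\frac{i\beta_-}{2},\qquad
\xi=\frac{1}{2\kappa_h}\ln\frac{r_1}{r_h}-\frac{1}{2\kappa_2}\ln\frac{|r_2|}{r_1}.
\end{equation}
The intervals $(r_1,\infty)$ and $(-\infty,r_2)$ go to the parts of the upper edge on the right and on the left of $X$. In the lower half-plane we set $s(\bar r)=\overline{s(r)}$.

The sign of $\xi$ will decide the form of the spectrum. For $\alpha=0$, integration along the imaginary axis gives $\xi=\int_0^\infty 2M\,dy/(y|h(iy)|^2)>0$. In general, let $f(r)=r\ln|r|$, and let $f_1$ be the linear function that agrees with $f$ at $r_h$ and $r_1$. Then
\begin{equation}
\xi=\frac{f(r_2)-f_1(r_2)}{b(r_2-r_h)(r_2-r_1)},\qquad
\alpha=\frac{|r_2|-r_h-r_1}{|r_2|(r_h+r_1)-r_hr_1}.
\end{equation}
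The function $f-f_1$ is positive at $r=0$, because $f$ is strictly convex for $r\ge0$. For $r<0$ it is concave and tends to $-\infty$, so it has exactly one negative zero. Moreover, $\alpha$ increases with $|r_2|$. Hence, for given horizon radii, there is a unique critical value $0<\alpha_c<1/(r_h+r_1)$ such that $\xi>0$ for $\alpha<\alpha_c$ and $\xi<0$ for $\alpha>\alpha_c$.

\section{Radial wave equation and exact quantization condition}

We begin with an integral identity. Suppose that $h>0$ on an interval and that $r^2h\bar RR'$ vanishes at its ends. Multiplying (\ref{radial}) by $\bar R$ and integrating, we find
\begin{equation}\label{energy}
\omega^2\int\frac{r^2|R|^2}{h}\,dr=\int\left\{r^2h|R'|^2+[l(l+1)+m_0^2r^2]|R|^2\right\}dr ,
\end{equation}
so $\omega$ must be real. In our notation, the states and frequencies of Ref.~\cite{source} are
\begin{equation}\label{old}
R=(r-r_h)^{\frac{i\omega}{2\kappa_h}}(r-r_1)^{\frac{i\omega}{2\kappa_1}}(r-r_2)^{-\frac{i\omega}{2\kappa_2}}p_n(r),\qquad
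\omega=i\kappa_h\left(n+\frac32\pm\nu\right),
\end{equation}
with $p_n$ a polynomial of degree $n$. Apart from a constant $R$ at $\omega=0$, they have $\im\omega>0$. Then $R$ vanishes like a positive power at $r_2$ and is regular at $r=0$. Since $h>0$ on $(r_2,0)$, Eq.~(\ref{energy}) applies there and gives a contradiction. Thus no nonconstant state (\ref{old}) exists for $l=0,1,2,\ldots$, and a different quantization rule is needed.

Let $u_\omega=e^{-i\omega z}[1+O(r-r_h)]$ and $v_\omega=e^{i\omega z}[1+O(r-r_1)]$ be the Frobenius solutions of (\ref{schr}). A frequency belongs to the quasispectrum if some $\psi\neq0$ is ingoing at $r_h$ and outgoing at $r_1$. This means that $e^{i\omega z}\psi$ is analytic at $r_h$ and $e^{-i\omega z}\psi$ is analytic at $r_1$. These frequencies are the zeros of the entire function
\begin{equation}
D(\omega)=\frac{W(u_\omega,v_\omega)}{\Gamma(1-i\omega/\kappa_h)\,\Gamma(1-i\omega/\kappa_1)} .
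\end{equation}
The gamma functions remove the possible simple poles of the series at $i\omega/\kappa_{h,1}=1,2,\ldots$. At such a point, either the normalized series spans the admissible solutions, or it vanishes and every solution is admissible at that horizon. The description by $D$ therefore holds there too.

Write $u_\omega=A(\omega)v_{-\omega}+B(\omega)v_\omega$. Taking Wronskians gives $W(u_\omega,v_\omega)=2i\omega A(\omega)$ and $A(\omega)A(-\omega)-B(\omega)B(-\omega)=1$. For real $\omega\neq0$ this implies $|A|\ge1$. For $\im\omega>0$, Eq.~(\ref{energy}) on $(r_h,r_1)$ excludes a mode, and at $\omega=0$ it allows one only if $l=m_0=0$. All other zeros of $D$ thus have $\im\omega<0$.

We now use the composite monodromy, as in Refs.~\cite{castro,novaes}. Let $\mathcal C$ be a loop that crosses the real axis once in $(0,r_h)$ and once in $(r_1,\infty)$. Let $T(\omega)$ be the trace of the monodromy of (\ref{schr}) along $\mathcal C$, which is an even entire function. A positive turn around $r_h$ multiplies $u_{\pm\omega}$ by $e^{\pm\pi\omega/\kappa_h}$, and one around $r_1$ multiplies $v_{\pm\omega}$ by $e^{\pm\pi\omega/\kappa_1}$. Multiplying the two matrices, we obtain
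\[
T=2A(\omega)A(-\omega)\cosh\beta_-\omega-2B(\omega)B(-\omega)\cosh\beta_+\omega .
\]
Therefore
\begin{align}\label{F}
F(\omega)\equiv2\cosh\beta_+\omega-T(\omega)
&=4\sinh\frac{\pi\omega}{\kappa_h}\sinh\frac{\pi\omega}{\kappa_1}\,A(\omega)A(-\omega)\nonumber\\
&=\frac{\pi^2}{\kappa_h\kappa_1}D(\omega)D(-\omega).
\end{align}
The nonzero frequencies are exactly the zeros of $F$ with $\im\omega<0$, with the same multiplicities. As $F$ is even and real on the real axis, they are symmetric under $\omega\to-\bar\omega$.

\subsection{Monodromy at large frequency}

By this symmetry it is enough to consider the closed quadrant $\re\omega\ge0$, $\im\omega\le0$. We set $\sigma=i\omega$, so that $0\le\arg\sigma\le\pi/2$, and $\epsilon=\ln|\omega|/|\omega|$. All estimates below are uniform in this quadrant as $|\omega|\to\infty$, with $M,b,\alpha,m_0$ and $l$ fixed.

\subsubsection{Local solutions}

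Near the origin $s=-(r^2/4M)[1+r/3M+O(r^2)]$, and we take $\arg s=-\pi$ on $(0,r_h)$. Near infinity we use $\tilde s=\int_\infty^r dr/h=1/(br)-\alpha/(2b^2r^2)+O(r^{-3})$, with $\arg\tilde s=0$ on $(r_1,\infty)$. Note that $\tilde s=s-X$ in the upper half-plane and $\tilde s=s-\bar X$ in the lower one. Expanding $V$, we obtain
\begin{align}
V&=-\frac{1}{4s^2}-i\,\frac{3l(l+1)+1}{12\sqrt M\,s^{3/2}}+O(s^{-1}), && r\to0,\label{V0}\\
V&=\frac{\nu^2-1/4}{\tilde s^2}+\frac{\alpha}{\tilde s}+O(1), && r\to\infty.\label{Vinf}
\end{align}
We keep the first two terms of (\ref{V0}) and the first term of (\ref{Vinf}). Both choices lead to the comparison equation
\begin{equation}\label{model}
\frac{d^2\psi}{d\tau^2}=(1+Q)\psi,\qquad Q=\frac{\mu^2-1/4}{\tau^2}+\frac{g}{\tau^{3/2}} .
\end{equation}
At infinity $\tau=\sigma\tilde s$, $\mu=\nu$ and $g=0$. At the origin $\tau=\sigma s$, $\mu=0$ and $g=-i[3l(l+1)+1]/(12\sqrt{M\sigma})$.

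Let $E_0(\tau;g)$ be the solution of
\[
e^\tau E_0(\tau)=1+\frac12\int_\tau^\infty\left(1-e^{2(\tau-t)}\right)Q(t)\,e^tE_0(t)\,dt .
\]
The path is a ray on which $\re t$ does not decrease and $|t|\ge{\rm const}\,|\tau|$. Such rays exist in every closed subsector of $|\arg\tau|<3\pi/2$. The kernel is bounded on them, so the iteration converges and is entire in $g$ \cite{olver}. The functions $E_j(\tau;g)=E_0(e^{-i\pi j}\tau;i^jg)$ also solve (\ref{model}), and
\begin{equation}\label{Ej}
E_j=e^{-(-1)^j\tau}\left[1+O\left(|\tau|^{-1}+|g||\tau|^{-1/2}\right)\right]
\end{equation}
for $|\tau|\ge1$ and $|g|\le1$, in closed subsectors of $|\arg\tau-j\pi|<3\pi/2$. The same estimate holds for $-(-1)^j\partial_\tau E_j$. It follows that $E_{j-1}$ and $E_{j+1}$ have the same Wronskian with $E_j$, and hence
\begin{equation}\label{stokes}
E_{j-1}=E_{j+1}+c_jE_j,\qquad c_j(g)=c_0(i^jg).
\end{equation}
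For $g=0$ we have $E_0=\sqrt{2\tau/\pi}\,K_\mu(\tau)$. The identity $K_\mu(\tau e^{i\pi})+K_\mu(\tau e^{-i\pi})=2\cos(\pi\mu)K_\mu(\tau)$ then gives $c_j=2i\cos\pi\mu$.

At the origin we also need the term linear in $g$, which we obtain from a functional relation of the Dorey--Tateo type \cite{dorey}. Let $\varphi(\tau;g)=\tau^{1/2}[1+O(\tau^{1/2})]$ be the solution without a logarithm, and let $d(g)=E_0\partial_\tau\varphi-\varphi\,\partial_\tau E_0$. By uniqueness, $\varphi(\tau;g)=i^j\varphi(e^{-i\pi j}\tau;i^jg)$. The Wronskian of (\ref{stokes}) with $\varphi$ therefore gives $c_0(g)=i[d(ig)+d(-ig)]/d(g)$. Integrating the derivative of the Wronskian of $E_0(\tau;0)$ and $\varphi(\tau;g)$, we find $d(g)/d(0)=1+d_1g+O(g^2)$, where
\[
d_1=\int_0^\infty\tau^{-1/2}I_0(\tau)K_0(\tau)\,d\tau=\frac{\Gamma(1/4)^4}{4\sqrt2\,\pi^{3/2}} .
\]
Thus $c_0=2i[1-d_1g+O(g^2)]$, and at the origin
\begin{equation}\label{q}
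c_j=2i\left(1+i^{\,j+1}q\right)+O(\sigma^{-1}),\qquad
q=\frac{[3l(l+1)+1]\,\Gamma(1/4)^4}{48\pi^{3/2}\sqrt{2M\sigma}} .
\end{equation}
This local correction agrees with the perturbative calculations of Refs.~\cite{corr,saha}.

\subsubsection{Transport along the loop}

Suppose first that $\xi\ge0$, and let $\chi=\arg X\in(0,\pi/2]$. The open segment from $0$ to $X$ lies in $\Sigma$. Its preimage, which we call the upper leg, joins $r=0$ to $r=\infty$. Its complex conjugate is the lower leg. We cut both legs at $|\tau|=1$ and join them by two arcs $|\tau|=1$, one through $(0,r_h)$ and one through $(r_1,\infty)$. This gives a loop $\mathcal C$.

We divide each leg at its midpoint. On each half, and on the adjacent arc, we use the comparison equation of the nearer end, with the following bases:
\[
\begin{array}{l|c|c}
\text{half-leg}&\arg\tau-\arg\sigma&\text{basis}\\ \hline
\text{lower, at }r=0&-2\pi-\chi&(E_{-3},E_{-2})\\
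\text{upper, at }r=0&\chi&(E_1,E_0)\\
\text{upper, at }r=\infty&\chi-\pi&(E_{-1},E_0)\\
\text{lower, at }r=\infty&\pi-\chi&(E_1,E_0)
\end{array}
\]
In each row (\ref{Ej}) holds uniformly for $0\le\arg\sigma\le\pi/2$, and the basis behaves as $(e^\tau,e^{-\tau})$. We run through the rows in order. By (\ref{stokes}), the two arcs act on the coefficients of a solution through
\begin{equation}
S_0=\begin{pmatrix}1+c_{-2}c_{-1}&c_{-1}\\ c_0+c_{-2}(1+c_{-1}c_0)\;&\;1+c_{-1}c_0\end{pmatrix},\qquad
S_\infty=\begin{pmatrix}1&0\\2i\cos\pi\nu&1\end{pmatrix},
\end{equation}
with $c_j$ given by (\ref{q}).

To bound the error, we write (\ref{schr}) as a first-order system for $(\psi,\partial_z\psi/\sigma)$. Let $G(a,a')$ and $G_0(a,a')$ be the exact and comparison propagators from a point $a'$ of the loop to a later point $a$, and let $J=\int_{a'}^a|\re(\sigma\,dz)|$. On a half-leg the fundamental matrix of the basis is $U(\tau)\diag(e^\tau,e^{-\tau})$, where $U$ is bounded and $\det U=-2$. On the arcs $G_0$ is bounded. Hence $\|G_0\|\le Ce^{J}$.

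By (\ref{V0}) and (\ref{Vinf}), the coefficient matrices of the two systems differ by $O(1/|\sigma s|)$ or $O(1/|\sigma\tilde s|)$. The integral of this difference over the loop is $O(\epsilon)$. Duhamel's formula and Gronwall's inequality then give $\|G-G_0\|=O(\epsilon)e^{J}$. For the whole loop, $e^J$ is at most a constant times
\begin{equation}
\mathcal E=e^{|\re\sigma X|+|\re\sigma\bar X|}=\max\left(|e^{\beta_-\omega}|,\,|e^{2i\xi\omega}|\right).
\end{equation}
At the midpoints, $U=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)+O(1/\sigma)$ for both comparison equations. Up to a total error $O(\mathcal E/\sigma)$, passing from one to the other only changes the origin of the exponentials. We conclude that
\begin{equation}\label{product}
T={\rm tr}\left[\diag(e^{-\sigma\bar X},e^{\sigma\bar X})\,S_\infty\diag(e^{\sigma X},e^{-\sigma X})\,S_0\right]+O(\epsilon\mathcal E).
\end{equation}
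Evaluating the trace, we obtain for $\xi\ge0$
\begin{gather}
T=T_0-4\cos(\pi\nu)(1+q)e^{2i\xi\omega}+O(\epsilon\mathcal E),\label{Tplus}\\
T_0\equiv-[3+4(1+i)q]e^{\beta_-\omega}-[3+4(1-i)q]e^{-\beta_-\omega}.\nonumber
\end{gather}

For $\xi\neq0$ we can also build a loop from the vertical segment that joins $0$ to $i\beta_-/2$. Its two legs meet at a regular point of the real axis, so only the comparison equation at the origin is needed. The same estimate applies, with $X$ replaced by $i\beta_-/2$ and $S_\infty$ by the identity. The trace along this loop is therefore
\begin{equation}\label{Tv}
T_v=T_0+O(\epsilon\,e^{\beta_-\omega}).
\end{equation}
If $\xi<0$, the legs meet in $(r_1,\infty)$, and so $T=T_v$. If $\xi>0$, they meet in $(-\infty,r_2)$, and the vertical loop differs from $\mathcal C$ by one turn around $r=\infty$.

\subsubsection{Massless and conformal masses}

The factor $\cos\pi\nu$ vanishes for $m_0^2=2b$ ($\nu=1/2$) and for $m_0=0$ ($\nu=3/2$). When $\xi>0$ these two cases need a finer estimate. Put $\eta=\sin\pi\nu=\pm1$. The exact Frobenius solutions at infinity are
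\[
w_+=\tilde s^{\,1/2+\nu}[1+O(\tilde s)],\qquad
w_-=\tilde s^{\,1/2-\nu}[1+O(\tilde s)]+\lambda w_+\ln\tilde s ,
\]
with analytic brackets and $W(w_-,w_+)=2\nu$.

For $\nu=1/2$, Eq.~(\ref{Vinf}) gives $\lambda=\alpha$. For $\nu=3/2$, we set $y=1/r$ and $P=y^2h=-b-\alpha y+y^2-2My^3$, so that (\ref{radial}) becomes
\[
\partial_y\left(y^{-2}P\,\partial_yR\right)=y^{-2}\left[l(l+1)-\omega^2/P\right].
\]
The solution $R=yw_-/b$ is $1+O(y^2)$, and its leading logarithmic term is $\lambda b^{-3}y^3\ln y$. The coefficients of $1/y$ on the two sides are $-3\lambda/b^2$ and $-\alpha\omega^2/b^2$, whence $\lambda=\alpha\omega^2/3$. Both values of $\lambda$ are exact.

A positive turn in $\tilde s$ sends $\psi$ to $\psi+(i\pi\lambda/\nu)W(\psi,w_+)w_+$. Let $\mathcal G$ be the monodromy along the loop $\mathcal C$ built above, but with the arc at infinity passing through $(-\infty,r_2)$, and with base point at the end of that arc. This loop is homotopic to the vertical one, and one further positive turn converts it into $\mathcal C$. Hence
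\begin{equation}\label{exactdiff}
T=T_v+\frac{i\pi\lambda}{\nu}W(\mathcal Gw_+,w_+).
\end{equation}
In particular, $T=T_v$ exactly if $\alpha=0$.

For $\alpha>0$ we evaluate the Wronskian. The series for $\sigma^{\nu+1/2}w_+$ in powers of $\tau$ is analytic in $1/\sigma$. At $1/\sigma=0$ it equals $\sinh\tau$ for $\nu=1/2$, and $3(\cosh\tau-\tau^{-1}\sinh\tau)$ for $\nu=3/2$. On $|\tau|=1$ we therefore have, together with the derivative in $\tau$,
\[
w_+=N\left[E_1-\eta E_0+O(1/\sigma)\right],\qquad N=\nu\sigma^{-\nu-1/2},\qquad
\frac{\lambda N^2}{\nu}=\frac{\eta\alpha}{2\sigma^2}.
\]
Here the $E_j$ are single valued and depend only on the parity of $j$. The argument that led to (\ref{product}) shows that, in the basis $(E_1,E_0)$,
\[
\mathcal G=\diag(e^{\sigma X},e^{-\sigma X})\,S_0\diag(e^{-\sigma\bar X},e^{\sigma\bar X})+O(\epsilon\mathcal E).
\]
The upper right entry of the product is $c_{-1}e^{2i\xi\omega}$, and the others are $O(e^{\beta_-\omega})$. Since $W(E_1,E_0)=-2\sigma$, we find
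\[
W(\mathcal Gw_+,w_+)=-2\sigma N^2\left[c_{-1}e^{2i\xi\omega}+O(e^{\beta_-\omega})+O(\epsilon\mathcal E)\right].
\]
Inserting this in (\ref{exactdiff}), and using (\ref{Tplus}) for the other masses, we obtain for $\xi>0$ and every $m_0$
\begin{equation}\label{Trho}
T=\rho\,[1+q+O(\epsilon)]e^{2i\xi\omega}+O(e^{\beta_-\omega}),\qquad
\rho=\begin{cases}-4\cos\pi\nu,& m_0^2\neq0,\,2b,\\ 2\pi\eta\alpha/(i\omega),& m_0^2=0,\,2b.\end{cases}
\end{equation}

\subsection{Quasispectrum}

We first take $\xi>0$ and $\rho\not\equiv0$. The larger of $\beta_+\re\omega$ and $2\xi|\im\omega|$ is bounded below by a constant times $|\omega|$. Since $\beta_-<\beta_+$, the last term of (\ref{Trho}) is exponentially smaller than the larger of $|e^{\beta_+\omega}|$ and $|\rho e^{2i\xi\omega}|$. Throughout the quadrant we thus have
\begin{equation}\label{Fasym}
F=e^{\beta_+\omega}[1+O(\epsilon)]-\rho\,e^{2i\xi\omega}[1+q+O(\epsilon)].
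\end{equation}
Let us define the complex length
\begin{equation}
\Theta=\beta_+-2i\xi=\frac{\pi}{\kappa_h}+\frac{\pi}{\kappa_1}-2i\xi .
\end{equation}
By (\ref{Fasym}), every large zero satisfies $\Theta\omega=-2\pi in+\ln\rho+q+O(\epsilon)$ for some large positive integer $n$. This gives $\omega=-2\pi in/\Theta+O(\ln n)$. We may then evaluate $\ln\rho$ and $q$ at $-2\pi in/\Theta$, at a cost $O(\ln n/n)$. Call the resulting explicit value $\omega_n^*$.

Conversely, on a small disc of fixed radius around $\omega_n^*$, which lies inside the quadrant, Eq.~(\ref{Fasym}) reads
\[
e^{-\beta_+\omega}F=1-e^{-\Theta(\omega-\omega_n^*)}+O(\ln n/n).
\]
By Rouch\'e's theorem the disc contains exactly one zero. We have proved the following result.

\emph{Let $0\le\alpha<\alpha_c$, and if $\alpha=0$ let $m_0^2\neq0,2b$. For each $l$, apart from finitely many frequencies, the quasispectrum consists exactly of the simple frequencies $\omega_n$ and $-\bar\omega_n$, with $n$ large and}
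\begin{equation}\label{main}
\omega_n=\frac1\Theta\left\{-2\pi in+\ln\rho_n+\frac{[3l(l+1)+1]\,\Gamma(1/4)^4}{96\pi^2}\sqrt{\frac{\Theta}{Mn}}\right\}+O\left(\frac{\ln n}{n}\right),
\end{equation}
\emph{where}
\begin{equation}
\rho_n=\begin{cases}
-4\cos\left(\pi\sqrt{9/4-m_0^2/b}\right),& m_0^2\neq0,\,2b,\\
\alpha\Theta/n,& m_0^2=2b,\\
-\alpha\Theta/n,& m_0=0.
\end{cases}
\end{equation}
The square root of $\Theta$ is the principal one, and a change of branch of the logarithm only relabels $n$. In contrast with (\ref{old}), the real part is quantized and has no mass threshold:
\begin{equation}
\re\omega_n\sim\frac{4\pi\xi\,n}{\beta_+^2+4\xi^2},\qquad
\im\omega_n\sim-\frac{2\pi\beta_+n}{\beta_+^2+4\xi^2}.
\end{equation}

In this regime each multipole has only finitely many purely imaginary frequencies, and we can find the parity of their number. The function $F$ is real on the negative imaginary axis. For $m_0>0$ it is positive at $\omega=0$ by (\ref{F}), and far down the axis it has the sign of $-\rho$ by (\ref{Fasym}). The number of such frequencies, counted with multiplicity, is therefore odd for $0<m_0^2<2b$ and even for $m_0^2>2b$. In the first range every multipole has at least one nonoscillating mode.

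The remaining cases are $\alpha>\alpha_c$, $\alpha=\alpha_c$, and $\alpha=0$ with $m_0^2=0$ or $2b$. In the first and third $T=T_v$, and in the second we use (\ref{Tplus}) with $\xi=0$. In all three, $F-F_0=O(|\omega|^{-1/2})\cosh(\beta_-\re\omega)$, where
\begin{equation}\label{strip}
F_0(\omega)=2\cosh\beta_+\omega+6\cosh\beta_-\omega+
\begin{cases}4\cos\pi\nu,&\alpha=\alpha_c,\\0,&\text{otherwise}.\end{cases}
\end{equation}
As $\beta_-<\beta_+$, the zeros of both functions lie in a vertical strip. Take any sequence $\omega^{(k)}\to\infty$ in this strip. Along a subsequence the numbers $e^{\beta_\pm\omega^{(k)}}$ have nonzero limits. Then $F(\omega^{(k)}+\,\cdot\,)$ and $F_0(\omega^{(k)}+\,\cdot\,)$ converge locally uniformly to the same nonzero exponential sum, and Hurwitz's theorem applies.

\emph{In these cases $\re\omega$ is bounded on the quasispectrum of each multipole. Every large frequency is within $o(1)$ of a zero of $F_0$, and every large zero of $F_0$ in the lower half-plane is within $o(1)$ of a frequency.}

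For $\alpha\neq\alpha_c$ the equation $F_0=0$ has the form found in Ref.~\cite{cns}, and it does not contain the mass. The transition has a geometric origin. The shortest loop around the two horizons, measured with $|dz|$, is caught on the point $r=\infty$ when $\xi>0$ and is free of it when $\xi<0$.

\subsection{Hawking radiation}

The event horizon radiates at the temperature $k_BT_H=\kappa_h/2\pi$ \cite{hawking,source}. Only a fraction $\gamma_l=|A(\omega)|^{-2}$ of the quanta crosses the potential barrier. By (\ref{F}), the mean number per mode that reaches the cosmological horizon is
\begin{equation}
N_H=\frac{\gamma_l}{e^{\omega/k_BT_H}-1}=\frac{2e^{-\pi\omega/\kappa_h}\sinh(\pi\omega/\kappa_1)}{F(\omega)} .
\end{equation}
Our estimates show that the even function $F$ is of exponential type. Unless $l=m_0=0$, Hadamard's theorem gives $F(\omega)=F(0)\prod_k(1-\omega^2/\omega_k^2)$, where $\omega_k$ runs over the whole quasispectrum of the multipole. The frequencies thus fix the radiation up to one constant. This is the analogue, for two horizons, of the thermal product formula \cite{dodelson,gmv}.

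Equation (\ref{F}) also gives $1-\gamma_l=(2\cosh\beta_-\omega-T)/F$. For large real $\omega$ the term $e^{2i\xi\omega}$ is bounded, so for every $\alpha$ and $m_0$ we obtain
\begin{equation}
1-\gamma_l=4e^{-\omega/k_BT_H}\left\{1+\frac{[3l(l+1)+1]\,\Gamma(1/4)^4}{48\pi^{3/2}\sqrt{M\omega}}+O\left(\frac{\ln\omega}{\omega}\right)\right\}.
\end{equation}
To this order, the fluid and the cosmological constant affect the reflection of energetic quanta only through $T_H$.

\subsection{Asymptotic cases}

\subsubsection{Kiselev black hole}

Let $b=0$ and $0<8\alpha M<1$. Then $\beta_-=2\pi/\alpha$, and $s$ still maps the upper half-plane onto (\ref{slit}). The whole upper edge is now the image of $(r_1,\infty)$, so $T=T_v$. The proofs of (\ref{F}) and (\ref{Tv}) make no use of the point $r=\infty$ and remain valid. The high overtones therefore approach the roots of $\cosh\beta_+\omega+3\cosh(2\pi\omega/\alpha)=0$. This holds for every mass, whereas the corresponding limit in Ref.~\cite{source} requires $m_0=0$.

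\subsubsection{Schwarzschild--de Sitter black hole}

For $\alpha=0$ we always have $\xi>0$. The condition of Ref.~\cite{cns} was derived for massless fields, using the fact that their monodromy at infinity is trivial. We have shown that it describes the scalar spectrum if and only if $m_0^2=0$ or $m_0^2=2\Lambda/3$. Any other mass, however small, leads to (\ref{main}).

As a formal check, let $M\to0$, so that $\Theta\to\pi/\sqrt b$. The spacing in (\ref{main}) tends to $-2i\sqrt b$. For a heavy particle the real part of the offset $\Theta^{-1}\ln\rho_n$ becomes $\sqrt b\,|\nu|$ to leading order in $|\nu|$. Both agree with the frequencies $-i\sqrt b\,(2n+l+3/2\pm\nu)$ of empty de Sitter space \cite{lopez}.

\subsubsection{Schwarzschild black hole}

As a second formal check, we let $\kappa_1\to0$ at fixed $\re\omega>0$ in the equation $2\cosh\beta_+\omega=T_0$. This gives $e^{8\pi M\omega}=-3-4(1+i)q$, that is,
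\begin{equation}
8\pi M\omega_n\simeq\ln3-(2n+1)\pi i+(1+i)\frac{[3l(l+1)+1]\,\Gamma(1/4)^4}{18\sqrt2\,\pi^{3/2}\sqrt n}.
\end{equation}
These are the known Schwarzschild overtones \cite{motl} with their first correction \cite{corr}.

\section{Conclusion}

We have determined the high-overtone quasispectrum of a scalar particle in the Kiselev--de Sitter background for all masses and angular momenta. An integral identity rules out the truncated series (\ref{old}). The physical frequencies are instead the zeros of the entire function (\ref{F}), which we estimated uniformly in every direction of the complex plane.

The result depends on the sign of the length $\xi$ in (\ref{xi}). For a weak fluid the frequencies are given by (\ref{main}), and their real part grows linearly with the overtone number. For a strong fluid they remain in a vertical strip and approach the zeros of (\ref{strip}). Without the fluid, the strip survives only for the massless and conformally coupled fields, and an arbitrarily small $\alpha>0$ destroys it in these two cases as well. The same entire function gives the Hawking flux and its behavior at high energy.

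Our estimates hold at fixed $l$ and fixed parameters. They are not uniform as $\xi$, $\cos\pi\nu$ or $M$ tends to zero, and the low overtones are given only implicitly, by $F=0$. A uniform description of the crossover at $\alpha_c$, and of the regime where $l$ grows with $n$, remains to be found.

\section*{Data Availability Statement}

This work is analytical and produced no data.

\end{document}
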